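# Sharp entropy estimates between diffusions with non-differentiable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Rényi divergence, and hence the relative entropy, between the time marginals of two uniformly elliptic diffusions with different coefficients. The diffusion matrices need only be square-Dini continuous in space, and the drifts may be locally unbounded. We deduce the entropy–cost inequality and a power Harnack inequality for McKean–Vlasov equations with non-differentiable, distribution-dependent noise. The square-Dini condition is the exact threshold for this result. For a single diffusion, we obtain Wang's Harnack inequality assuming only uniform continuity of the diffusion matrix.

## 1. Introduction

Consider on $[0,T]\times\mathbb R^d$ the equation and generator
$$dX_s=b_s(X_s)\,ds+\sqrt{2a_s(X_s)}\,dW_s,\qquad L=a:\nabla^2+b\cdot\nabla .$$
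Solutions are weak solutions with $\int|b_s(X_s)|^2ds<\infty$ a.s. For two pairs $(a_i,b_i)$, let $P_t^{i,\nu}$ be the law at time $t$ with initial law (or point) $\nu$. Put $\delta a=a_1-a_2$ and $\delta b=b_1-b_2$. The norm $\|\cdot\|_\infty$ is taken over $\mathbb R^d$. The Rényi divergence
$$D_\alpha(\mu|\nu)=\frac1{\alpha-1}\log\int\Big(\frac{d\mu}{d\nu}\Big)^\alpha d\nu,\qquad \alpha>1,$$
is nondecreasing in $\alpha$ and dominates $\mathrm{Ent}(\mu|\nu)$.

### 1.1 Previous results

Ren and Wang [RW, Theorem 3.1(1)], building on [BRS], proved
$$\begin{aligned}\mathrm{Ent}(P_t^{1,\nu_1}|P_t^{2,\nu_2})\le{}&\frac Ct W_2(\nu_1,\nu_2)^2+\frac Ct\int_0^t(\|\delta a_s\|_\infty^2+\|\delta b_s\|_\infty^2)\,ds\\&+C\sup_{\varepsilon t\le s\le t}\|\delta a_s\|_\infty^2+C\int_{\varepsilon t}^t\|\operatorname{div}\delta a_s\|_\infty^2\,ds\end{aligned}\tag{1.1}$$
for some $\varepsilon\le 1/2$. They assume that the $a_i$ are uniformly elliptic and Lipschitz, and that each $b_i$ is Lipschitz plus bounded, with one of the bounded parts Dini continuous. For McKean–Vlasov equations they deduced the entropy–cost inequality
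$$\mathrm{Ent}(P_t^*\mu|P_t^*\nu)\le \frac Ct\,W_2(\mu,\nu)^2,\tag{EC}$$
provided $a$, $b$ and also $\operatorname{div}a$ are $W_2$-Lipschitz in the measure.

The strongest extension I know for nondegenerate distribution-dependent noise is due to Huang, Ren and Wang [HRW, Theorem 1.3]. They allow Lipschitz dependence with respect to $W_2+W_\psi$, where
$$W_\psi(\mu,\nu)=\sup\{|\mu(f)-\nu(f)|:\ |f(x)-f(y)|\le\psi(|x-y|)\}$$
and $\psi$ is concave with $\int_0^1\psi(r)^2\,dr/r<\infty$. They retain the Lipschitz condition on $a$, the Dini condition on the drift, and the condition on $\operatorname{div}a$.

For a single diffusion with multiplicative noise, the log-Harnack and power Harnack inequalities known to me require the noise coefficient to be Lipschitz, nearly Lipschitz, or Sobolev [W, SWY, LLW, YZ, R].

### 1.2 Results

A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ vanishing only at $0$. It is *square-Dini* if
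$$\int_0^1\frac{\omega(r)^2}{r}\,dr<\infty.\tag{SD}$$
Every Hölder or Dini modulus is square-Dini. Fix a modulus $\omega$, a constant $K\ge1$, and $p_0,q_0\in(2,\infty)$ with $d/p_0+2/q_0<1$.

**(A)** The coefficients are measurable, $a$ is symmetric, $K^{-1}I\le a\le KI$, and $|a_s(x)-a_s(y)|\le\omega(|x-y|)$. Moreover $b=b'+b''$, where $b'_s$ is $K$-Lipschitz, $\sup_s|b'_s(0)|<\infty$, and
$$\int_0^T\sup_z\|b''_s\|_{L^{p_0}(B(z,1))}^{q_0}\,ds\le K^{q_0}.$$

Constants are *structural* if they depend only on $d,T,K,p_0,q_0,\omega$. The letters $c,C$ denote positive structural constants.

For a matrix field $h$ define
$$N_t(h)^2=\inf_{h=h'+h''}\Big\{\sup_{t/2\le s<t}\big(\|h'_s\|_\infty^2+\|h''_s\|_\infty^2\big)+\int_{t/2}^t\Big(\|\operatorname{div}h'_s\|_\infty^2+\frac{\|h''_s\|_\infty^2}{t-s}\Big)ds\Big\}.$$
Here $h',h''$ need not be symmetric, and $(\operatorname{div}h')_i=\sum_j\partial_jh'_{ij}$. Set
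$$\mathcal E_t^2=\frac1t\int_0^t\|\delta a_s\|_\infty^2\,ds+\int_0^t\|\delta b_s\|_\infty^2\,ds+N_t(\delta a)^2 .$$
Let $\rho_r$ be a standard mollifier supported in $B(0,r)$, and let $\operatorname{osc}(f,r)=\sup_{|x-y|\le r}|f(x)-f(y)|$. The choice $h'_s=h_s*\rho_{\sqrt{t-s}}$ gives a bound with no derivatives:
$$N_t(h)^2\le C\sup_{t/2\le s<t}\|h_s\|_\infty^2+C\int_{t/2}^t\frac{\operatorname{osc}(h_s,\sqrt{t-s})^2}{t-s}\,ds.\tag{1.2}$$

**Theorem 1.** *Let both pairs satisfy (A), and assume (SD). There are structural $\alpha>1$ and $C$ such that the following hold for $0<t\le T$, $x_i\in\mathbb R^d$ and $\nu_i\in\mathcal P_2$.*

*(i) We have*
$$D_\alpha(P_t^{1,x_1}|P_t^{2,x_2})\le C\Big(\frac{|x_1-x_2|^2}t+\mathcal E_t^2\Big),\tag{1.3}$$
$$\mathrm{Ent}(P_t^{1,\nu_1}|P_t^{2,\nu_2})\le C\Big(\frac{W_2(\nu_1,\nu_2)^2}t+\mathcal E_t^2\Big).\tag{1.4}$$
*If $a_1=a_2$ on $[t/2,t]$, these hold without (SD).*

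*(ii) The law $P_t^{1,x_1}$ has a density, and $\operatorname{Var}_{P_t^{1,x_1}}(f)\le Ct\int|\nabla f|^2dP_t^{1,x_1}$ for Lipschitz $f$. Moreover*
$$\frac{W_2(P_t^{1,\nu_1},P_t^{2,\nu_2})}{\sqrt t}+\frac{W_\omega(P_t^{1,\nu_1},P_t^{2,\nu_2})}{\omega(\sqrt t)}\le C\Big(\frac{W_2(\nu_1,\nu_2)}{\sqrt t}+\mathcal E_t\Big).\tag{1.5}$$

Part (i) has three immediate consequences.

- Taking $h''=0$ gives (1.1), without the Lipschitz condition on $a_i$ or the Dini condition on the drift.
- If $\omega(r)=Kr^\beta$ and $\varepsilon=\sup_s\|\delta a_s\|_\infty$, then (1.2) gives
$$\mathrm{Ent}(P_t^{1,\nu_1}|P_t^{2,\nu_2})\le C\Big(\frac{W_2(\nu_1,\nu_2)^2}t+\int_0^t\|\delta b_s\|_\infty^2ds+\varepsilon^2\log\big(e+\varepsilon^{-1}\big)\Big).\tag{1.6}$$
- For one pair satisfying (A) with an *arbitrary* modulus, (1.4) is the log-Harnack inequality. By Hölder's inequality, (1.3) gives Wang's inequality $(P_tf(x))^{\alpha'}\le P_tf^{\alpha'}(y)\,e^{C|x-y|^2/t}$ for $f\ge0$, with $\alpha'=\alpha/(\alpha-1)$.

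Now consider
$$dX_s=b_s(X_s,\mathcal L_{X_s})\,ds+\sqrt{2a_s(X_s,\mathcal L_{X_s})}\,dW_s,\tag{1.7}$$
and put $\mathbf d=W_2+W_\omega$.

**(B)** For every continuous curve $(\mu_s)$ in $\mathcal P_2$, the pair $(a_s(\cdot,\mu_s),b_s(\cdot,\mu_s))$ satisfies (A). Writing $h=a_s(\cdot,\mu)-a_s(\cdot,\nu)$, we have
$$\|h\|_\infty+\|b_s(\cdot,\mu)-b_s(\cdot,\nu)\|_\infty\le K\mathbf d(\mu,\nu).$$
In addition, one of the following holds for all $s,\mu,\nu$:

- (B1) $|h(x)-h(y)|\le K\mathbf d(\mu,\nu)\,\omega(|x-y|)$ for all $x,y$;
- (B2) $\|\operatorname{div}h\|_\infty\le K\mathbf d(\mu,\nu)$.

**Theorem 2.** *Assume (B) and (SD). For each initial law $\mu\in\mathcal P_2$, equation (1.7) has a unique weak solution whose marginals $P_t^*\mu$ are continuous in $\mathcal P_2$. Inequality (EC) holds, and $W_2(P_t^*\mu,P_t^*\nu)\le CW_2(\mu,\nu)$. For every coupling $\pi$ of $\mu$ and $\nu$,*
$$D_\alpha(P_t^*\mu|P_t^*\nu)\le C\log\int e^{C|x-y|^2/t}\,\pi(dx,dy).\tag{1.8}$$

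Case (B2) contains the results on (EC) in [RW, HRW]. Case (B1) involves no derivative of $a$. For example, it covers $a(x,\mu)=\int A(x,y)\mu(dy)$ for every bounded, uniformly elliptic, $\beta$-Hölder kernel $A$. Indeed, the mixed second difference of $A$ is at most $C|x-x'|^{\beta/2}|y-y'|^{\beta/2}$, so one can take $\omega(r)=Cr^{\beta/2}$.

**Theorem 3 (sharpness).** *Let $d=T=1$, and let all drifts vanish.*

*(a) The logarithm in (1.6) has the optimal order, even for $1$-Lipschitz $a_i$. In particular, the divergence term cannot simply be deleted from (1.1).*

*(b) If $\omega$ fails (SD), there are $a_1,a_2$ satisfying (A) and a compactly supported $\nu$ with $\mathrm{Ent}(P_1^{1,\nu}|P_1^{2,\nu})=\infty$.*

*(c) If $\omega$ fails (SD), there is a well-posed equation (1.7), Lipschitz in $x$ and satisfying (B) with (B1), for which (EC) fails.*

**Scope.** Under $C^2$ assumptions, [RW, Theorem 3.1(2)] replaces the time supremum in (1.1) by a time average. We do not recover that variant. We also do not treat degenerate noise [QRW] or the singular drift interactions of [HRW2].

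**Method.** As in the bi-coupling of [RW], we insert a process that switches coefficients at an intermediate time. We estimate the two resulting terms by different means from theirs. On $[0,t/2]$ we use Lipschitz bounds for small powers of the heat kernel. On $[t/2,t]$ we show that the density is analytic in the coefficients with respect to $N_t$. Positivity and Glaeser's inequality [G] then bound the Fisher information of the perturbation.

## 2. Tools and reductions

The scaling $(a,b)\mapsto(a_{ts}(\sqrt t\,x),\sqrt t\,b_{ts}(\sqrt t\,x))$ preserves (A) and (SD), up to structural constants, and turns $\mathcal E_t$ into $\mathcal E_1$. We therefore take $t=1$ in Sections 2–4.

A pair is *smooth* if $a,b$ and all their spatial derivatives are bounded; no estimate will depend on these bounds. A smooth elliptic pair has a positive continuous transition density, which solves the backward equation and has Gaussian bounds together with its first two derivatives in the starting point (see [MPZ]). A pair is *regular* if it is smooth, satisfies (A), and $|b|\le K$. We allow $K$ and $\omega$ to be enlarged structurally.

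### 2.1 Cited results

**(T1) Harnack inequality [KS].** For a regular pair, let $u\ge0$ solve $(\partial_s+L)u=0$ in $[s,s+4R^2)\times B(z,2R)$, with $R\le1$. Then $u(s',z')\le Cu(s,z)$ whenever $R^2\le s'-s\le2R^2$ and $|z'-z|\le R$.

**(T2) Interior estimate [K].** Let $a$ be as in (A), $|b|\le K$, and $1<m<\infty$. Let $Q=(0,\tau)\times B(z,R)$ and $Q'=(0,\tau')\times B(z,R')$, with $\tau'<\tau$ and $R'<R$. Then
$$\|u\|_{W^{1,2}_m(Q')}\le C\big(\|(\partial_s+L)u\|_{L^m(Q)}+\|u\|_{L^m(Q)}\big),$$
where $C$ also depends on $m,\tau,\tau',R,R'$.

**(T3) Aronson's bound [Ar].** If $K^{-1}I\le\tilde a\le KI$, the time-one density of the diffusion generated by $\operatorname{div}(\tilde a\nabla)$ and started at $0$ is at least $c$ on $B(0,1)$.

**(T4) Zvonkin and Krylov estimates [XXZZ].** Write $\|f\|_{p,q}=\sup_z\|1_{B(z,1)}f\|_{L^q([0,1];L^p)}$. Let $a$ be as in (A) and $\|b\|_{p_0,q_0}\le K$. By [XXZZ, Theorem 3.1] and Sobolev embedding, there are structural $\lambda>0$ and $\kappa\in(0,1)$ and a solution of
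$$(\partial_s+L-\lambda)U=-b,\quad U_1=0,\qquad \sup_s\|U_s\|_{C^{1+\kappa}}\le\tfrac12,\quad\|\nabla^2U\|_{p_0,q_0}\le C.$$
The SDE is weakly well posed. For $p,q>1$ with $d/p+2/q<2$,
$$\mathbb E\int_0^1|f_s(X_s)|\,ds\le C_{p,q}\|f\|_{p,q}.$$
By Khasminskii's lemma, $\mathbb E\exp\int_0^1|f_s(X_s)|ds$ is bounded in terms of $\|f\|_{p,q}$. These probabilistic statements follow from the case $b=0$ by Girsanov's theorem and Hölder's inequality.

We call $\Phi=\mathrm{id}+U$ the *Zvonkin map* of $(a,b)$. It satisfies $(\partial_s+L)\Phi=\lambda U$ and $\Phi_1=\mathrm{id}$. Since $\Phi_s(X_s)$ has bounded coefficients,
$$\mathbb E\exp\big(c\sup_{s\le1}|X_s-X_0|^2\big)\le C.\tag{2.1}$$

### 2.2 Three inequalities for Rényi divergences

Let $0<\eta\le1$ and $\eta'=\eta^2/(1+2\eta)$. First,
$$\eta'D_{1+\eta'}(\mu|\nu)\le\eta D_{1+\eta}(\mu|\pi)+\eta D_{1+\eta}(\pi|\nu).\tag{2.2}$$
To see this, put $f=d\mu/d\pi$ and $g=d\pi/d\nu$, and take logarithms in Hölder's inequality
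$$\int f^{1+\eta'}g^{\eta'}d\pi\le\Big(\int f^{1+\eta}d\pi\Big)^{\frac{1+\eta}{1+2\eta}}\Big(\int g^\eta d\pi\Big)^{\frac\eta{1+2\eta}}.$$

Second, $r^{1+\eta}-1-(1+\eta)(r-1)\le C(\sqrt r-1)^2(1+r^\eta)$ for $r\ge0$. Hence, for positive probability densities $f,g$,
$$e^{\eta D_{1+\eta}(f|g)}\le1+C\int(\sqrt f-\sqrt g)^2\big(1+(f/g)^\eta\big).\tag{2.3}$$

Third, let $P$ and $P^\beta$ be the time-one laws for $(a,b)$ and $(a,b+\beta)$ from the same point, with $(a,b)$ as in (T4). Girsanov's theorem and Cauchy–Schwarz give
$$D_2(P^\beta|P)\le\tfrac12\log\mathbb E\exp\Big(3K\int_0^1|\beta_s(X_s)|^2ds\Big).$$
Consequently
$$D_2(P^\beta|P)\le C\int_0^1\|\beta_s\|_\infty^2ds,\qquad D_2(P^\beta|P)\le C_R\|\beta\|_{p_0,q_0}^2\ \text{ if }\|\beta\|_{p_0,q_0}\le R.\tag{2.4}$$
For the second bound, apply Khasminskii's estimate to the field $R\beta/\|\beta\|_{p_0,q_0}$ and then use Jensen's inequality.

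### 2.3 Changes of variables

Let $\Phi_s$ be $C^2$ diffeomorphisms, absolutely continuous in $s$. Suppose that $\nabla\Phi_s$, its inverse, and its $\kappa$-Hölder seminorm are structurally bounded. Put $\hat h=(\nabla\Phi\,h\,\nabla\Phi^\top)\circ\Phi^{-1}$.

The process $\Phi_s(X_s)$ has diffusion matrix $\hat a$ and drift $((\partial_s+L)\Phi)\circ\Phi^{-1}$. The matrix $\hat a$ has modulus $C(\omega(r)+r^\kappa)$, so (SD) is preserved.

**Lemma 1.** $N_1(\hat h)\le CN_1(h)$.

*Proof.* Let $h=h'+h''$ and $J=\det\nabla\Phi$. Then $\widehat{h'}=HG$, where
$$H=(J\nabla\Phi)\circ\Phi^{-1},\qquad G=(J^{-1}h'\nabla\Phi^\top)\circ\Phi^{-1}.$$
Piola's identity, applied to each row, gives $\operatorname{div}G=(J^{-1}\operatorname{div}h')\circ\Phi^{-1}$. With $\tilde H_s=H_s*\rho_{\sqrt{1-s}}$ we obtain
$$\|\operatorname{div}(\tilde HG)_s\|_\infty\le C\|\operatorname{div}h'_s\|_\infty+C(1-s)^{\frac{\kappa-1}2}\|h'_s\|_\infty,$$
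$$\|((H-\tilde H)G)_s\|_\infty\le C(1-s)^{\frac\kappa2}\|h'_s\|_\infty .$$
Use the decomposition $\hat h=\tilde HG+\big[(H-\tilde H)G+\widehat{h''}\big]$. ∎

### 2.4 Reduction to a common smooth drift

Let $\bar b=b_2'*\rho_1$, and let $\Phi_s$ be the inverse of the flow of $\bar b$. The first two spatial derivatives of $\Phi_s$ and $\Phi_s^{-1}$ are structurally bounded, and $\partial_s\Phi+\nabla\Phi\,\bar b=0$. The transformed drifts are
$$\big(\nabla\Phi\,(b_i-\bar b)+a_i:\nabla^2\Phi\big)\circ\Phi^{-1}.$$
The second satisfies (A) with no Lipschitz part. The two differ by at most $C(\|\delta b_s\|_\infty+\|\delta a_s\|_\infty)$.

Together with (T4), this shows that (A) implies weak well-posedness, with marginals continuous in $\mathcal P_2$. Also, $D_\alpha$ is invariant under bijections. By Lemma 1, (2.2) and (2.4), it therefore suffices to prove (1.3) when $b_1=b_2=b$ and $b'=0$.

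Next convolve $a_i$ and $b$ with $\rho_{1/n}$, and set the drift to zero at times when $\sup_z\|b_s\|_{L^{p_0}(B(z,1))}>n$. The new pairs are smooth and satisfy (A), and $\mathcal E_1$ does not increase. Their laws converge weakly to the original ones: the uniform Krylov estimate gives tightness and identifies every limit as the unique solution. Since $D_\alpha$ is jointly weakly lower semicontinuous, we may assume
$$b_1=b_2=b,\qquad \|b\|_{p_0,q_0}\le K,\qquad (a_i,b)\text{ smooth}.\tag{2.5}$$

Let $a_3=a_1$ on $[0,\frac12)$ and $a_3=a_2$ on $[\frac12,1]$. We write $P^{3,x}_1$ for the time-one law of the pair $(a_3,b)$.

## 3. The first half of the time interval

This section does not use (SD). For a regular pair, let $p(s,x,y)$ be the density of $X_1$ at $y$ given $X_s=x$. The next lemma is a variant of Escauriaza's bounds [E].

**Lemma 2.** *There is a measurable function $M>0$ such that*
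$$p(s,x,y)\le M(y)\quad\text{if }s\le\tfrac34\text{ or }|x-y|\ge1,\tag{3.1}$$
$$cM(y)e^{-C|x-y|^2}\le p(s,x,y)\le CM(y)e^{-c|x-y|^2}\quad\text{if }s\le\tfrac12.\tag{3.2}$$
*Also $\sup_z\int_{B(z,1)}M\le C$, and $p(s,x,y)\le C_sM(y)$ for each $s<1$.*

*Proof.* Fix $y$. Extend $u=p(\cdot,\cdot,y)$ by zero to $s\ge1$, and set $L=\Delta$ there. Then $u$ is a nonnegative solution away from the point $(1,y)$. Define
$$\Gamma=\big(\{\tfrac34\}\times\bar B(y,1)\big)\cup\big([\tfrac34,1]\times\partial B(y,1)\big),\qquad M(y)=\max_\Gamma u.$$
Start the space-time process at a point $(s,x)$ as in (3.1), and stop it on $\Gamma$ or at time $1$. This gives
$$u(s,x)\le M(y)\,\mathbb P_{s,x}(\text{the process hits }\Gamma).$$
This proves (3.1) and, by (2.1), the upper bound in (3.2).

A chain of boundedly many cylinders avoiding $(1,y)$ and (T1) give $M(y)\le Cu(\frac58,y)$. For $s\le\frac12$, a chain of $C(1+|x-y|^2)$ cylinders along the segment from $(s,x)$ to $(\frac58,y)$ gives $u(\frac58,y)\le Ce^{C|x-y|^2}u(s,x)$. This proves the lower bound, and integrating it gives $\int_{B(z,1)}M\le C$.

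Finally, for $\frac34<s<1$ and $|x-y|\le1$, another chain gives $u(s,x)\le C_su(\frac58,y)\le C_sM(y)$. ∎

**Lemma 3.** *Let $0<\gamma<1$ and $1<m<\infty$. For a regular pair, let $0<u\le1$ solve $(\partial_s+L)u=0$ on $[0,\frac34]\times\mathbb R^d$, with $\nabla u$ bounded. Then*
$$\sup_{s\le5/8}\|\nabla u_s^\gamma\|_\infty\le C_\gamma,\qquad\sup_z\|u^{\gamma-1}\nabla^2u\|_{L^m([0,1/2]\times B(z,1))}\le C_{\gamma,m}.$$

*Proof.* For the first bound we may assume $\inf u>0$: replace $u$ by $(u+\epsilon)/(1+\epsilon)$ and let $\epsilon\to0$ at the end. Then
$$A=\sup_{s<3/4}\sqrt{3/4-s}\,\|\nabla u_s^\gamma\|_\infty<\infty .$$
Choose $(s_0,x_0)$ at which $\sqrt{3/4-s_0}\,|\nabla u^\gamma|\ge A/2$, and put
$$r=\frac{u^\gamma}{|\nabla u^\gamma|}(s_0,x_0)\le\frac{2\sqrt{3/4-s_0}}A,\qquad v(s,x)=\frac{u(s_0+r^2s,x_0+rx)}{u(s_0,x_0)}.$$
Then $v(0,0)=1$ and $|\nabla v(0,0)|=1/\gamma$. For $0\le s\le A^2/8$ we have $r^2s\le(3/4-s_0)/2$, and hence $|\nabla v^\gamma|\le3$.

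The rescaled diffusion $X$, started at $0$, has drift at most $Kr$. So $\mathbb E|X_s|\le C\sqrt s$ on this time range. Since $\mathbb Ev(s,X_s)=1$, Jensen's inequality gives
$$v(s,x)^\gamma\le\mathbb Ev(s,X_s)^\gamma+3\mathbb E|X_s-x|\le C(1+|x|+\sqrt s).\tag{3.3}$$

Suppose that $A_n\to\infty$ along a sequence of regular pairs and solutions. Then $r_n\to0$. By (3.3), (T2) with exponent greater than $d+2$, and Sobolev embedding, a subsequence of $(v_n,\nabla v_n)$ converges locally uniformly on $[0,\infty)\times\mathbb R^d$ to some $(v,\nabla v)$.

The rescaled drifts tend to zero. The rescaled matrices satisfy $|a^n_s(x)-a^n_s(0)|\le\omega(r_n|x|)\to0$, while $\nabla^2v_n$ is locally bounded in $L^2$. Along a further subsequence, $a^n_\cdot(0)$ converges weak-$*$ to a uniformly elliptic $\bar a(s)$. Passing to the limit in distributions gives $\partial_sv+\bar a(s):\nabla^2v=0$.

Since $v$ has polynomial growth, $v(0,x)=\mathbb Ev(s,x+S_s\xi)$ for every $s>0$, where $\xi$ is standard Gaussian and $S_s=(2\int_0^s\bar a)^{1/2}$. Differentiate the Gaussian density and split at $|\xi|=s^{1/4}$. Using $v\ge0$, $\mathbb Ev(s,S_s\xi)=1$ and (3.3), we get
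$$\frac1\gamma\le\frac C{\sqrt s}\mathbb E\big[|\xi|\,v(s,S_s\xi)\big]\le Cs^{-1/4}+\frac{C_\gamma}{\sqrt s}\,\mathbb E\Big[|\xi|\big(1+\sqrt s(1+|\xi|)\big)^{1/\gamma};\ |\xi|>s^{1/4}\Big].$$
The right side tends to $0$ as $s\to\infty$, a contradiction. This proves the first bound.

Applied with $\gamma/2$, the first bound gives $u^{\gamma-2}|\nabla u|^2\le C_\gamma$ for $s\le\frac58$. So
$$(\partial_s+L)u^\gamma=\gamma(\gamma-1)u^{\gamma-2}\,a\nabla u\cdot\nabla u$$
is bounded there. The second bound follows from (T2) and the identity
$$u^{\gamma-1}\nabla^2u=\gamma^{-1}\nabla^2u^\gamma+(1-\gamma)u^{\gamma-2}\nabla u\otimes\nabla u.\qquad∎$$

**Proposition 4.** *Under (2.5), there is a structural $\eta>0$ such that*
$$D_{1+\eta}(P_1^{3,x_1}|P_1^{2,x_2})\le C\varepsilon^2,\qquad\text{where }\ \varepsilon^2=|x_1-x_2|^2+\int_0^{1/2}\|\delta a_s\|_\infty^2ds.$$

*Proof.* Choose $k>2$ with $k<\min(p_0,q_0)$ and $k(d/p_0+2/q_0)<2$, and set $\gamma=1/k$.

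The Zvonkin map $\Phi$ of $(a_2,b)$ transforms that pair into a regular one, with kernel $p$ and weight $M$. The kernel of $(a_2,b)$ is $p(s,\Phi_s(x),y)$, and it also satisfies (3.2). Fix $y$ and put $u(s,x)=p(s,\Phi_s(x),y)/M(y)$. Lemma 3, the chain rule and (T4) give
$$\|\nabla u_0^\gamma\|_\infty\le C,\qquad\|\Psi\|_{p_0,q_0}\le C,\quad\text{where }\Psi=1_{\{s\le1/2\}}u^{\gamma-1}|\nabla^2u|.$$

Let $X$ be the $(a_1,b)$-diffusion started at $x_1$, and let $F(s)=\mathbb Eu(s,X_s)>0$. By Itô's formula and Hölder's inequality,
$$|F'(s)|=|\mathbb E(\delta a:\nabla^2u)(s,X_s)|\le\|\delta a_s\|_\infty\,F(s)^{1-\gamma}\big(\mathbb E\Psi(s,X_s)^k\big)^{1/k}.$$
Krylov's estimate bounds $\mathbb E\int\Psi(s,X_s)^kds$. Since $k>2$, it follows that $|F(\frac12)^\gamma-F(0)^\gamma|\le C\varepsilon$.

Let $f,g$ be the densities of $P_1^{3,x_1}$ and $P_1^{2,x_2}$. Then $f(y)=M(y)F(\frac12)$, $g(y)=M(y)u(0,x_2)$ and $F(0)=u(0,x_1)$. Hence
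$$|f^\gamma-g^\gamma|\le C\varepsilon M^\gamma .$$
By (3.2) and (2.1), $f(y)\le CM(y)e^{-c|y-x_1|^2}$. Therefore $f/g\le Ce^{C|y-x_2|^2}$, and
$$(\sqrt f-\sqrt g)^2\le C(f^\gamma-g^\gamma)^2(f+g)^{1-2\gamma}\le C\varepsilon^2M(y)\,e^{C\varepsilon^2-c|y-x_2|^2}.$$
For small $\eta$, (2.3) and the uniform local integrability of $M$ give
$$e^{\eta D_{1+\eta}(f|g)}\le1+C\varepsilon^2e^{C\varepsilon^2}\le e^{2C\varepsilon^2}.\qquad∎$$

## 4. The second half of the time interval

From now on assume (SD). Put
$$\ell(\tau)=\omega(\sqrt\tau)/\sqrt\tau,\qquad\tilde a_s=a_s*\rho_{\sqrt{1-s}}.$$
Condition (SD) says exactly that $\ell\in L^2(0,1)$. With $\tau=1-s$,
$$\|\nabla\tilde a_s\|_\infty\le C\ell(\tau),\qquad\|a_s-\tilde a_s\|_\infty\le\sqrt\tau\,\ell(\tau).\tag{4.1}$$

### 4.1 An energy estimate

We use the time variable $\tau\in[0,\frac12]$, with coefficients evaluated at $s=1-\tau$. Let $\mathcal H$ be the space of functions that are Lipschitz in $\tau$ with values in every $H^j(\mathbb R^d)$. For smooth coefficients and $C_c^\infty$ initial data, the Cauchy problems below are solvable in $\mathcal H$. Define
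$$[u]^2=\sup_\tau\|u_\tau\|_2^2+\int_0^{1/2}\big(\|\nabla u_\tau\|_2^2+\tau\|\nabla^2u_\tau\|_2^2\big)d\tau .$$

**Lemma 5.** *For a regular pair, if $u,v\in\mathcal H$ and $\partial_\tau u=Lu+h:\nabla^2v$, then*
$$[u]\le C_*\big(\|u|_{\tau=0}\|_2+N_1(h)[v]\big)$$
*with $C_*$ structural.*

*Proof.* Put $F=h:\nabla^2v$. For $h=h'+h''$, integration by parts gives
$$|\langle u,F\rangle|\le\|h'\|_\infty\|\nabla u\|_2\|\nabla v\|_2+\|\operatorname{div}h'\|_\infty\|u\|_2\|\nabla v\|_2+\frac{\|h''\|_\infty}{\sqrt\tau}\|u\|_2\sqrt\tau\|\nabla^2v\|_2 .$$
Consequently
$$\int|\langle u,F\rangle|\,d\tau\le CN_1(h)[u][v],\qquad\int\tau\|F\|_2^2\,d\tau\le CN_1(h)^2[v]^2.\tag{4.2}$$
The same integration by parts with $a=\tilde a+(a-\tilde a)$, together with (4.1), gives
$$\langle u,Lu\rangle\le-K^{-1}\|\nabla u\|_2^2+C(1+\ell)\|u\|_2\big(\|\nabla u\|_2+\sqrt\tau\|\nabla^2u\|_2\big).\tag{4.3}$$

Let $\bar a$ be the mollification of $a$ at a fixed structural scale, chosen so that $|a-\bar a|\le1/(4K)$. Two integrations by parts give
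$$\langle\Delta u,\bar a:\nabla^2u\rangle\ge\sum_j\int\bar a\nabla\partial_ju\cdot\nabla\partial_ju-C\|\nabla u\|_2\|\nabla^2u\|_2.$$
Hence $\langle\Delta u,Lu\rangle\ge\frac1{2K}\|\nabla^2u\|_2^2-C\|\nabla u\|_2^2$, and so
$$\frac d{d\tau}\big(\tau\|\nabla u\|_2^2\big)\le-\frac\tau{2K}\|\nabla^2u\|_2^2+C_1\|\nabla u\|_2^2+C\tau\|F\|_2^2.\tag{4.4}$$
Set $E=\|u\|_2^2+(KC_1)^{-1}\tau\|\nabla u\|_2^2$. By (4.3), (4.4) and Young's inequality,
$$E'+c\big(\|\nabla u\|_2^2+\tau\|\nabla^2u\|_2^2\big)\le C(1+\ell^2)E+2|\langle u,F\rangle|+C\tau\|F\|_2^2 .$$
Apply Gronwall's lemma and (4.2), and absorb the factor $[u]$. ∎

### 4.2 Integrability of the weight and its reciprocal

**Lemma 6.** *For a regular pair, $\sup_z\int_{B(z,1)}(M^2+M^{-1})\le C$.*

*Proof.* **Step 1: $M^2$.** Let $0\le f\in C_c^\infty(B(z,1))$. By (3.2), $\int p(\frac12,x,y)f(y)dy\ge c\int fM$ for all $x\in B(z,1)$. Lemma 5 with $h=0$ then gives $\int fM\le C\|f\|_2$. So $\|M\|_{L^2(B(z,1))}\le C$.

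**Step 2: small oscillation.** We show that there is a structural $\delta>0$ such that
$$\sup_{s,x,y}|a_s(x)-a_s(y)|\le\delta\quad\Longrightarrow\quad\int_{B(0,1)}p(0,0,y)^{-1}dy\le C.\tag{4.5}$$
We use a coupling by change of measure, in the spirit of [W]. Put $\sigma=\sqrt{2a}$ and $\tilde\sigma=\sqrt{2\tilde a}$. Starting from $X_0=Y_0=0$, solve on $[0,1)$
$$dY=\operatorname{div}\tilde a(Y)\,ds+\tilde\sigma(Y)\,dW,\qquad dX=\Big(\operatorname{div}\tilde a(Y)+\frac{Y-X}{1-s}\Big)ds+\sigma(X)\,dW.$$
Let $Z=Y-X$ and $\Sigma=\tilde\sigma(Y)-\sigma(X)$. Then $Z_s=(1-s)\int_0^s(1-r)^{-1}\Sigma_r\,dW_r$, which tends to $0$ in $L^2$ as $s\to1$. Define
$$\xi_s=1+\frac{|Z_s|^2}{1-s},\qquad I_s=\int_0^s\frac{|Z_r|^2}{(1-r)^2}\,dr .$$
We have $|\Sigma|\le C\min\{\delta,\omega(\sqrt{1-s}+|Z|)\}$. By concavity of $\omega$, this implies $|\Sigma|^2/(1-s)\le C_0\ell(1-s)^2\xi$. Itô's formula gives
$$d\xi\le-dI+C_0\ell(1-s)^2\xi\,ds+\frac{2\langle Z,\Sigma\,dW\rangle}{1-s}.$$
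Multiply by $e_s=\exp(C_0\int_0^{1-s}\ell^2)\in[1,e_0]$ and integrate. We get $I_s\le e_0+\mathcal M_s$, where $\mathcal M$ is a local martingale with $\langle\mathcal M\rangle\le C_2\delta^2I$. If $\Lambda>0$ and $2\Lambda C_2\delta^2\le1$, then
$$\Lambda I_s\le2\Lambda e_0+2\Lambda\mathcal M_s-2\Lambda^2\langle\mathcal M\rangle_s .$$
Hence $\mathbb Ee^{\Lambda I_1}\le e^{2\Lambda e_0}$.

Set $\zeta=\sigma(X)^{-1}\big(\operatorname{div}\tilde a(Y)+Z/(1-s)-b(X)\big)$. By (4.1), $\int_0^1|\zeta|^2\le C+CI_1$. So we can fix a structural $\delta$ for which $\mathbb E\exp(3\int_0^1|\zeta|^2)\le C$. By Novikov's criterion,
$$\mathcal R=\exp\Big(-\int_0^1\zeta\,dW-\frac12\int_0^1|\zeta|^2ds\Big)$$
is a probability density. By Cauchy–Schwarz, $\mathbb E\mathcal R^{-1}\le(\mathbb E\exp(3\int_0^1|\zeta|^2))^{1/2}\le C$.

Under $\mathcal R\,\mathbb P$, the process $X$ is the $(a,b)$-diffusion, so $Y_1=X_1$ has density $p(0,0,\cdot)$. Under $\mathbb P$, the variable $Y_1$ has a density $\tilde p$, and $\tilde p\ge c$ on $B(0,1)$ by (T3). Conditional Jensen gives $\int\tilde p^2/p(0,0,\cdot)\le\mathbb E\mathcal R^{-1}$. This proves (4.5).

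**Step 3: localisation.** Fix $z$ and $r\in(0,1)$. Rescale $[1-r^2,1]\times\mathbb R^d$ parabolically about $z$ to unit time. This gives a regular pair $(a^r,b^r)$ with kernel $p^r$.

For $R\ge2$, let $\Pi$ be a smooth $1$-Lipschitz map into $B(0,2R)$, with bounded derivatives, which is the identity on $B(0,R)$. The pair $(a^r\circ\Pi,b^r)$ is regular with the same data, and its matrix has oscillation at most $\omega(4Rr)$. Call its kernel and weight $p^\circ$ and $M^\circ$.

The two diffusions started at $0$ agree until the exit time $\varsigma$ from $B(0,R)$. For a.e. $y\in B(0,1)$, the strong Markov property, (3.1) and (3.2) give
$$p^\circ(0,0,y)\le p^r(0,0,y)+M^\circ(y)\,\mathbb P(\varsigma<1)\le p^r(0,0,y)+Ce^{-cR^2}p^\circ(0,0,y).$$
Fix $R$ with $Ce^{-cR^2}\le\frac12$, and then $r$ with $\omega(4Rr)\le\delta$. Both choices are structural. By (4.5) and scaling back,
$$\int_{B(z,r)}p(1-r^2,z,y)^{-1}dy\le C.$$
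Lemma 2 gives $p(1-r^2,z,y)\le CM(y)$, so $\int_{B(z,r)}M^{-1}\le C$. Cover a unit ball by boundedly many balls of radius $r$. ∎

Lemma 6 and (3.2) imply, for every regular pair,
$$\|p(0,x,\cdot)\|_2\le C,\qquad\int_{B(x,1)}p(0,x,y)^{-1}dy\le C.\tag{4.6}$$

### 4.3 Analyticity and Fisher information

**Proposition 7.** *Let $(a,b)$ and $(a^*,b)$ be regular, with $a=a^*$ on $[0,\frac12)$. Let $g,g^*$ be their time-one densities from the same point $x$. Then $D_{1+\eta}(g^*|g)\le CN_1(a^*-a)^2$ for a structural $\eta>0$.*

*Proof.* Let $N=N_1(a^*-a)$; we may assume $N>0$. Put $h=(a^*-a)/N$, so that $N_1(h)=1$ and $|h|\le\sqrt2$ for $s<1$. Let $g_\theta$ be the time-one density for $(a+\theta h,b)$ started at $x$. For $\theta\in[0,N]$ these pairs are regular with the same data.

Fix $\theta\in[0,N]$ and put $\epsilon_0=\min\{1/(4C_*),1/(4K)\}$. For $|\epsilon|\le\epsilon_0$, the matrix $a+(\theta+\epsilon)h$ is smooth and lies between $(2K)^{-1}I$ and $2KI$. Thus $g_{\theta+\epsilon}$ is a probability density, and
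$$\int e^{c|y-x|^2}g_{\theta+\epsilon}(y)\,dy\le C.\tag{4.7}$$

**Step 1: power series.** Let $L$ be the generator of $(a+\theta h,b)$, and let $f\in C_c^\infty$. Let $u^\epsilon$ solve $\partial_\tau u^\epsilon=(L+\epsilon h:\nabla^2)u^\epsilon$ with initial value $f$. Put $u^{(0)}=u^0$. For $n\ge1$, let $u^{(n)}$ solve
$$\partial_\tau u^{(n)}=Lu^{(n)}+h:\nabla^2u^{(n-1)}$$
with initial value $0$. Lemma 5 and induction give
$$[u^{(n)}]\le C_*^{n+1}\|f\|_2,\qquad\Big[u^\epsilon-\sum_{j\le n}\epsilon^ju^{(j)}\Big]\le(C_*|\epsilon|)^{n+1}[u^\epsilon]\longrightarrow0 .$$
All these diffusions have the same density $\varrho$ at time $\frac12$, and $\|\varrho\|_2\le C$ by (4.6) after rescaling. Since $\int fg_{\theta+\epsilon}=\langle\varrho,u^\epsilon_{1/2}\rangle$, duality gives functions $\phi_n$ with
$$g_{\theta+\epsilon}=\sum_{n\ge0}\epsilon^n\phi_n\ \text{ in }L^2,\qquad\|\phi_n\|_2\le CC_*^n .$$

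**Step 2: Fisher information.** Put
$$Q=\sum_n(2\epsilon_0)^n|\phi_n|,\qquad S=\int_{-\epsilon_0}^{\epsilon_0}g_{\theta+\epsilon}\,d\epsilon .$$
Then $\|Q\|_2\le C$, and (4.7) gives $\|S\|_{L^1(B(z,1))}\le Ce^{-c|z-x|^2}$.

For a.e. $y$, the function $\varphi(\epsilon)=\sum\epsilon^n\phi_n(y)$ is nonnegative on $[-\epsilon_0,\epsilon_0]$, with $\|\varphi\|_{C^3}\le CQ(y)$ and $\|\varphi\|_{L^1}=S(y)$. The one-dimensional Gagliardo–Nirenberg inequality gives
$$B:=\|\varphi\|_{C^2}\le CS(y)^{1/4}Q(y)^{3/4}.$$
Nonnegativity and Taylor's formula give $|\varphi'(0)|\le\varphi(0)/\epsilon+B\epsilon/2$ for $0<\epsilon\le\epsilon_0$. Taking $\epsilon=\epsilon_0\sqrt{\varphi(0)/B}$ yields Glaeser's inequality $\varphi'(0)^2\le CB\varphi(0)$. Thus $(\partial_\theta g_\theta)^2/g_\theta\le CS^{1/4}Q^{3/4}$. By Hölder's inequality, with $\frac58=\frac14+\frac38$,
$$\big\|(\partial_\theta g_\theta)^2/g_\theta\big\|_{L^{8/5}(B(z,1))}\le Ce^{-c|z-x|^2}.$$

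**Step 3: integration.** Finitely many of the power series cover $[0,N]$. So we can choose versions for which $\theta\mapsto g_\theta(y)$ is analytic and nonnegative for a.e. $y$. Then
$$(\sqrt{g^*}-\sqrt g)^2\le\frac N4\int_0^N\frac{(\partial_\theta g_\theta)^2}{g_\theta}\,d\theta,$$
and Minkowski's inequality gives
$$\big\|(\sqrt{g^*}-\sqrt g)^2\big\|_{L^{8/5}(B(z,1))}\le CN^2e^{-c|z-x|^2}.$$
Let $M,M^*$ be the weights of the two pairs. By (3.2), $g^*/g\le Ce^{C|y-x|^2}M^*/M$. If $8\eta/3\le1/2$, Lemma 6 and Cauchy–Schwarz give
$$\|1+(g^*/g)^\eta\|_{L^{8/3}(B(z,1))}\le Ce^{C\eta|z-x|^2}.$$
Take $\eta$ small, apply Hölder's inequality in (2.3) on each ball of a lattice covering, and sum. This gives $e^{\eta D_{1+\eta}(g^*|g)}\le1+CN^2$. ∎

### 4.4 Proof of Theorem 1(i)

Assume (2.5). If $a_1=a_2$ on $[\frac12,1]$, then $a_3=a_1$, and Proposition 4 gives (1.3) without (SD).

In general, apply the Zvonkin map $\Phi=\mathrm{id}+U$ of $(a_3,b)$ to both $(a_3,b)$ and $(a_1,b)$. Since $\Phi_1=\mathrm{id}$, the time-one laws do not change. The transformed pairs are $(\hat a_3,\hat b)$ and $(\hat a_1,\hat b+\beta)$, where
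$$\hat b=\lambda U\circ\Phi^{-1},\qquad\beta=\big((a_1-a_3):\nabla^2U\big)\circ\Phi^{-1}.$$
By (T4), $\|\beta\|_{p_0,q_0}\le C\min\{1,N_1(\delta a)\}$. Inequality (2.4) compares $(\hat a_1,\hat b+\beta)$ with $(\hat a_1,\hat b)$. Proposition 7 and Lemma 1 compare the regular pairs $(\hat a_1,\hat b)$ and $(\hat a_3,\hat b)$. By (2.2), for a structural $\eta>0$,
$$D_{1+\eta}(P_1^{1,x_1}|P_1^{3,x_1})\le CN_1(\delta a)^2 .$$
Combining this with Proposition 4 through (2.2) proves (1.3). Joint convexity of entropy, applied to an optimal coupling of $\nu_1$ and $\nu_2$, gives (1.4). ∎

## 5. Proof of Theorem 1(ii)

**Poincaré inequality.** First take a regular pair, $t=1$, a starting point $x$, and $f\in C_b^1$. Put $f_s=f*\rho_{\sqrt{1-s}}$, and let $A_s(z)$ be the average of $|\nabla f|$ over $B(z,\sqrt{1-s})$. Then
$$|\nabla f_s|\le CA_s,\qquad|(\partial_s+L)f_s|\le C(1-s)^{-1/2}A_s.$$
Rescaling (4.6) gives $\int_{B(z,\sqrt{1-s})}p(s,z,y)^{-1}dy\le C(1-s)^d$. By Cauchy–Schwarz,
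$$A_s(z)^2\le C\int|\nabla f(y)|^2p(s,z,y)\,dy.$$
The Markov property then gives $\mathbb EA_s(X_s)^2\le C\,\mathbb E|\nabla f(X_1)|^2$. Apply Itô's formula to $f_s(X_s)$ and let $s\to1$. The Itô isometry and Minkowski's inequality yield
$$\mathbb E|f(X_1)-f_0(x)|^2\le C\,\mathbb E|\nabla f(X_1)|^2 .$$

The Poincaré inequality and the $L^2$ bound in (4.6) survive weak limits and, up to constants, bi-Lipschitz maps. The Zvonkin map and the reductions of Section 2.4 therefore extend them to every pair satisfying (A). In particular the law has a density, so the inequality extends to Lipschitz $f$ by approximation. Scaling gives the factor $t$.

**Wasserstein bounds.** By convexity of $W_2^2$ and $W_\omega$, it suffices to treat $\nu_i=\delta_{x_i}$. Interpolate $(x_i,a_i,b_i)$ linearly with a parameter $\theta\in[0,1]$. This preserves (A). Let $g_\theta$ be the density at time $t$.

Entropy dominates the squared Hellinger distance. By (1.3), the map $\theta\mapsto\sqrt{g_\theta}\in L^2$ is therefore Lipschitz, with constant $\Lambda=C(|x_1-x_2|/\sqrt t+\mathcal E_t)$. So for a.e. $\theta$ and all bounded $f$,
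$$\Big|\int f\,\partial_\theta g_\theta\Big|\le2\Lambda\operatorname{Var}_{g_\theta}(f)^{1/2}.\tag{5.1}$$

Suppose $f$ has modulus $\omega$; by truncation we may take it bounded. Use $\omega(r)\le\omega(\sqrt t)(1+r/\sqrt t)$ and the Poincaré inequality for the coordinate functions. This gives $\operatorname{Var}_{g_\theta}(f)\le C\omega(\sqrt t)^2$. Integrating (5.1) proves the bound for $W_\omega$.

For $W_2$ we use the Hopf–Lax argument of [Ku]. For bounded Lipschitz $f$, set $H_\theta f(x)=\inf_y\{f(y)+|x-y|^2/(2\theta)\}$. This function is jointly Lipschitz and solves $\partial_\theta H_\theta f=-\frac12|\nabla H_\theta f|^2$ a.e. With $V_\theta=\int|\nabla H_\theta f|^2g_\theta$, the Poincaré inequality and (5.1) give
$$\frac d{d\theta}\int H_\theta f\,g_\theta\le-\tfrac12V_\theta+C\Lambda\sqrt{tV_\theta}\le Ct\Lambda^2 .$$
Integrate in $\theta$ and take the supremum over $f$. Kantorovich duality gives $W_2^2\le Ct\Lambda^2$. ∎

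## 6. Proof of Theorem 2

Since $W_\omega\le\omega(W_2)$, the metric $\mathbf d$ is complete on $\mathcal P_2$ and induces its usual topology. Put $\chi(t)=\sqrt t+\omega(\sqrt t)$.

Freeze the coefficients along two continuous curves $(\mu_s)$ and $(\nu_s)$, and write $\mathbf d_s=\mathbf d(\mu_s,\nu_s)$. Use (1.2) and (SD) in case (B1), and $h''=0$ in case (B2). In both cases
$$\mathcal E_t^2\le\frac Ct\int_0^t\mathbf d_s^2\,ds+C\sup_{t/2\le s\le t}\mathbf d_s^2 .\tag{6.1}$$

**Well-posedness.** Fix the initial law, and map a curve to the marginals of the frozen equation. By (1.5) and (6.1), this map has Lipschitz constant at most $C\chi(t_0)$ on $C([0,t_0];(\mathcal P_2,\mathbf d))$. It is a contraction for small structural $t_0$. Iterating in time and using weak uniqueness for the frozen equation proves well-posedness.

**Estimates.** Take $\mu_s=P_s^*\mu$, $\nu_s=P_s^*\nu$ and $w=W_2(\mu,\nu)$. Define
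$$A=\sup_{0<s\le t_0}\frac{\sqrt s\,\mathbf d_s}{\chi(s)}<\infty,\qquad\vartheta(t)^2=\chi(t)^2+\int_0^t\frac{\chi(s)^2}s\,ds.$$
By (SD), $\vartheta(t)\to0$ as $t\to0$. By (6.1), $\sqrt t\,\mathcal E_t\le CA\vartheta(t)$ for $t\le t_0$. Then (1.5) gives $A\le Cw+C\vartheta(t_0)A$. After decreasing $t_0$, we obtain $A\le Cw$. Hence, for $t\le t_0$,
$$t\,\mathcal E_t^2\le Cw^2,\qquad W_2(\mu_t,\nu_t)\le Cw.\tag{6.2}$$

Restarting the equation boundedly many times extends the second bound to $[0,T]$. For $s>t_0$, restarting at $s-t_0$ gives $\mathbf d_s\le Cw$. By (6.1), the first bound in (6.2) also extends to $(0,T]$. Now (1.4) gives (EC).

Finally, $e^{(\alpha-1)D_\alpha}$ is jointly convex. So (1.3) and (6.2) give
$$e^{(\alpha-1)D_\alpha(\mu_t|\nu_t)}\le e^{Cw^2/t}\int e^{C|x-y|^2/t}\,d\pi .$$
By Jensen's inequality the first factor is at most the second. This proves (1.8). ∎

## 7. Proof of Theorem 3

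The construction is in the spirit of the singular transition probabilities of Fabes and Kenig [FK]. A square-Dini threshold also occurs for elliptic measure [FJK]. Here we need a quantitative lower bound on entropy.

For $k\ge0$ let $J_k=[1-4^{-k},1-4^{-k-1})$. Given $0\le\varepsilon_k\le\frac12$, define
$$a_s(x)=1-\sum_{k\ge0}\varepsilon_k1_{J_k}(s)\cos(2^kx).\tag{7.1}$$
Let $\lambda_m$ be the uniform law on $[m-\pi,m+\pi]$.

**Lemma 8.** *Take $a_1$ as in (7.1), $a_2=1$ and $b_i=0$. For every $m\in\mathbb R$,*
$$\mathrm{Ent}(P_1^{1,\lambda_m}|P_1^{2,\lambda_0})\ge\frac1{50}\sum_k\varepsilon_k^2 .$$

For these coefficients $\mathcal E_1^2\le4\sum\varepsilon_k^2$ (take $h'=0$), so the term $\mathcal E_t^2$ in Theorem 1 has the right order.

*Proof.* Let $X$ be the first diffusion, and put $c_n(s)=\mathbb E\cos(nX_s)$ for $n\in\mathbb Z$. Then $c_0=1$, and $c_n(0)=0$ for $n\ne0$. Write $k(r)=k$ for $r\in J_k$. For $n\ne0$, Itô's formula gives
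$$c_n(s)=\int_0^sn^2e^{-n^2(s-r)}\,\frac{\varepsilon_{k(r)}}2\,\big(c_{n+2^{k(r)}}+c_{n-2^{k(r)}}\big)(r)\,dr.$$
Let $\iota\le1$ be the supremum over $n,s$ of the negative part of $c_n(s)$. The formula gives $\iota\le\iota/2$, so every $c_n$ is nonnegative. For $n=2^k$, keep only the term $c_0$ on $J_k$:
$$c_{2^k}(1)\ge\frac{\varepsilon_k}2\big(e^{-1/4}-e^{-1}\big)\ge\frac{\varepsilon_k}5 .$$

Let $F(x)=\sum_{k\le n}\frac{\varepsilon_k}5\cos(2^kx)$. The law $P_1^{2,\lambda_0}$ is uniform modulo $2\pi$. So every nonempty product of distinct functions $\cos(2^kx)$ has mean zero under it. Since $e^{uv}\le\cosh u+v\sinh u$ for $|v|\le1$,
$$\log\int e^FdP_1^{2,\lambda_0}\le\sum_{k\le n}\log\cosh\frac{\varepsilon_k}5\le\frac1{50}\sum_{k\le n}\varepsilon_k^2 .$$
On the other hand $\mathbb EF(X_1)\ge\frac1{25}\sum_{k\le n}\varepsilon_k^2$. Apply the variational formula for entropy and let $n\to\infty$. ∎

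**Proof of (a).** For $0<\varepsilon\le\frac12$, take $\varepsilon_k=\varepsilon1_{\{2^k\le1/\varepsilon\}}$ and $m=0$. Then $a_1$ is $1$-Lipschitz and $\sup|\delta a|=\varepsilon$. The entropy is at least $\frac1{50}\varepsilon^2\log_2(1/\varepsilon)$.

**Proof of (b).** Put $w_k=\frac12\min\{1,\omega(2^{-k})\}$. By concavity of $\omega$, the function $w_k\cos(2^kx)$ has modulus $\omega$. Failure of (SD) means $\sum w_k^2=\infty$. Take $\varepsilon_k=w_k$ and $\nu=\lambda_0$.

**Proof of (c).** Let $m(\mu)=\int x\,\mu(dx)$. Define $a_s(x,\mu)$ by (7.1) with
$$\varepsilon_k(\mu)=w_k\min\{|m(\mu)|,2^{-k}\}.$$
This coefficient is $\frac12$-Lipschitz in $x$. Since $|\varepsilon_k(\mu)-\varepsilon_k(\nu)|\le w_kW_2(\mu,\nu)$, it satisfies (B) with (B1) and $K=2$. The mean of any solution is constant in time, so the equation is well posed. For $m>0$ we have $W_2(\lambda_m,\lambda_0)=m$, and Lemma 8 gives
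$$\frac{\mathrm{Ent}(P_1^*\lambda_m|P_1^*\lambda_0)}{W_2(\lambda_m,\lambda_0)^2}\ge\frac1{50}\sum_{k:\,2^{-k}\ge m}w_k^2\longrightarrow\infty\qquad(m\downarrow0).$$
So (EC) fails. ∎

## References

- [Ar] D. G. Aronson, Bounds for the fundamental solution of a parabolic equation, *Bull. Amer. Math. Soc.* 73 (1967).
- [BRS] V. I. Bogachev, M. Röckner, S. V. Shaposhnikov, Distances between transition probabilities of diffusions and applications to nonlinear Fokker–Planck–Kolmogorov equations, *J. Funct. Anal.* 271 (2016).
- [E] L. Escauriaza, Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form, *Comm. PDE* 25 (2000).
- [FJK] E. Fabes, D. Jerison, C. Kenig, Necessary and sufficient conditions for absolute continuity of elliptic-harmonic measure, *Ann. of Math.* 119 (1984).
- [FK] E. Fabes, C. Kenig, Examples of singular parabolic measures and singular transition probability densities, *Duke Math. J.* 48 (1981).
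- [G] G. Glaeser, Racine carrée d'une fonction différentiable, *Ann. Inst. Fourier* 13 (1963).
- [HRW] X. Huang, P. Ren, F.-Y. Wang, Probability distance estimates between diffusion processes and applications to singular McKean–Vlasov SDEs, arXiv:2304.07562.
- [HRW2] X. Huang, P. Ren, F.-Y. Wang, Entropy-cost inequalities for McKean–Vlasov SDEs with singular interactions, arXiv:2505.19787; McKean–Vlasov SDEs with local distributional interactions: well-posedness and entropy-cost estimates, arXiv:2602.10841.
- [K] N. V. Krylov, Parabolic and elliptic equations with VMO coefficients, *Comm. PDE* 32 (2007).
- [KS] N. V. Krylov, M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, *Izv. Akad. Nauk SSSR Ser. Mat.* 44 (1980).
- [Ku] K. Kuwada, Duality on gradient estimates and Wasserstein controls, *J. Funct. Anal.* 258 (2010).
- [LLW] H. Li, D. Luo, J. Wang, Harnack inequalities for SDEs with multiplicative noise and non-regular drift, arXiv:1310.4382.
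- [MPZ] S. Menozzi, A. Pesce, X. Zhang, Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift, *J. Differential Equations* 272 (2021).
- [QRW] Z. Qian, P. Ren, F.-Y. Wang, Entropy estimate for degenerate SDEs with applications to nonlinear kinetic Fokker–Planck equations, *SIAM J. Math. Anal.* 56 (2024).
- [R] P. Ren, Singular McKean–Vlasov SDEs: well-posedness, regularities and Wang's Harnack inequality, *Stochastic Process. Appl.* 156 (2023).
- [RW] P. Ren, F.-Y. Wang, Bi-coupling method and applications, arXiv:2302.13500.
- [SWY] J. Shao, F.-Y. Wang, C. Yuan, Harnack inequalities for stochastic (functional) differential equations with non-Lipschitzian coefficients, arXiv:1208.5094.
- [W] F.-Y. Wang, Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds, *Ann. Probab.* 39 (2011).
- [XXZZ] P. Xia, L. Xie, X. Zhang, G. Zhao, $L^q(L^p)$-theory of stochastic differential equations, *Stochastic Process. Appl.* 130 (2020), arXiv:1908.01255.
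- [YZ] C. Yuan, S.-Q. Zhang, A Zvonkin's transformation for stochastic differential equations with singular drift and related applications, arXiv:1910.05903.
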